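\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{palatino}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ind}{Ind}

\title[Prime and almost prime Fourier coefficients]
{On prime and almost prime values of Fourier coefficients of Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau$ be Ramanujan's function. The number of $n \le X$ for which
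$|\tau(n)|$ is an odd prime is conjectured to have order
$\sqrt{X}/(\log X)^2$. We prove an upper bound of this order, and a lower
bound of the same order for the number of $n \le X$ for which $\tau(n)$ is
odd and has at most $265$ prime factors. Corresponding results hold for
$a_f(p^{q-1})$, where $q$ is any odd prime and $f$ is any non-CM newform
with integer Fourier coefficients and trivial character. The main input is
the recent zero-free half-plane for Hecke $L$-functions. Neither the
Generalized Riemann Hypothesis nor Artin's holomorphy conjecture is assumed.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Write the normalized cusp form of weight $12$ and level $1$ as
$$
\Delta(z) ~=~ e^{2\pi i z}\prod_{n \ge 1}(1-e^{2\pi i nz})^{24}
~=~ \sum_{n \ge 1}\tau(n)e^{2\pi i nz}.
$$
How often is $|\tau(n)|$ a prime? Lehmer \cite{Le} found the first example,
$n = 251^2$. Lygeros and Rozier \cite{LR} proved that
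\begin{equation}\label{shape}
|\tau(n)| \text{ is an odd prime}
\quad\Longrightarrow\quad
n = p^{q-1} \text{ with } p, q \text{ odd primes}.
\end{equation}
For fixed $q$, their heuristics suggest that the number of $p \le x$ which
occur has order $x/(\log x)^2$. The number of $n \le X$ giving an odd prime
should thus have order $\sqrt X/(\log X)^2$.

This question led Gun and Naik \cite{GN} to study the largest prime factor
of $\tau(p^{2n})$. They showed that it exceeds
$(\log p)^{1/8}(\log\log p)^{3/8-\epsilon}$ for almost all $p$, and they
obtained a power of $p$ on a set of positive lower density under the
Generalized Riemann Hypothesis (GRH). Bounds valid for every $p$ with
$\tau(p) \ne 0$ had been given by Bennett, Gherga, Patel and Siksek
\cite{BGPS}. For $\tau(p)$ itself, see \cite{MM, MMS, BGN}. In another
direction, Angdinata et al.\ \cite{An} deduced from the $abc$ conjecture that
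almost no prime is a value of $|\tau|$. A proof of Vojta's conjecture, which
contains $abc$, has since been announced \cite{OV}.

These results do not produce infinitely many values of $\tau$ with a bounded
number of prime factors. Nor do they bound the number of $n \le X$ in
\eqref{shape} by a quantity of the expected order. We do both here.

We first fix some notation. The letters $p, q, \ell$ denote primes, and $q$ is
always odd. For an integer $u \ne 0$, let $\Omega(u)$ be the number of prime
factors of $u$ counted with multiplicity. The density of a set of primes is
its natural density relative to all primes, and ``almost all'' refers to a
set of density $1$.

\begin{thm}\label{thm0}
For all sufficiently large $X$, we have
$$
\#\{ n \le X ~:~ |\tau(n)| \text{ is an odd prime}\}
~\ll~ \frac{\sqrt X}{(\log X)^2}
$$
and
$$
\#\{ n \le X ~:~ \tau(n) \text{ is odd},~ \Omega(\tau(n)) \le 265\}
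~\gg~ \frac{\sqrt X}{(\log X)^2}.
$$
Moreover, $\tau$ takes infinitely many distinct odd values having at most
$265$ prime factors.
\end{thm}

\begin{rmk}
We do not prove that $\tau$ takes infinitely many prime values. That problem
remains open, and the sieve used here cannot settle it.
\end{rmk}

Throughout, $f = \sum_{n \ge 1} a_f(n)e^{2\pi i nz}$ is a normalized newform
of weight $k \ge 2$ for $\Gamma_0(N)$, with trivial character and integer
Fourier coefficients, and without complex multiplication. In particular, $k$
is even. Let $\delta_q(z)$ be the density of the primes $p$ for which no
prime $\ell < z$ divides $a_f(p^{q-1})$. We will see in Lemma \ref{mertens}
that the singular series
$$
\fS_{f,q} ~=~ \lim_{z \to \infty} \delta_q(z)
\prod_{\ell < z}\Big(1-\frac1\ell\Big)^{-1}
$$
exists and is always positive. The usual heuristic then predicts that
$|a_f(p^{q-1})|$ is prime for about
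$$
\frac{2\,\fS_{f,q}}{(k-1)(q-1)} \cdot \frac{x}{(\log x)^2}
$$
primes $p \le x$. Theorem \ref{thm0} is a consequence of the following result.

\begin{thm}\label{thm1}
Fix $f$ and an odd prime $q$. As $x \to \infty$, we have
$$
\#\{p \le x ~:~ |a_f(p^{q-1})| \text{ is prime}\}
~\le~ \big(48\,\fS_{f,q} + o(1)\big)\frac{x}{(\log x)^2}.
$$
Further, for $\gg_{f,q} x/(\log x)^2$ primes $p \le x$, the integer
$a_f(p^{q-1})$ is odd, has no prime factor below $x^{1/100}$ and satisfies
$$
\Omega\big(a_f(p^{q-1})\big) ~\le~ 12(k-1)(q-1)+1 .
$$
\end{thm}

There is also an upper bound in which the exponent is allowed to vary.

\begin{thm}\label{thm2}
For all $x \ge 2$ and all odd primes $q$, we have
$$
\#\{p \le x ~:~ |a_f(p^{q-1})| \text{ is prime}\}
~\ll~ \frac{x\log q}{(\log x)^2},
$$
with an implied constant that depends on $f$ alone.
\end{thm}

\begin{cor}\label{cor}
Let $\eta$ be a positive function with $\eta(t) \to 0$ as $t \to \infty$.
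For almost all $p$, none of the numbers $|\tau(p^m)|$ with
$1 \le m \le \eta(p)\log p$ is an odd prime.
\end{cor}

If primes are replaced by power-free numbers, we obtain an asymptotic formula.
For $\nu \ge 2$, let $\delta_{q,\nu}(z)$ be the density of the primes $p$ such
that $\ell^\nu \nmid a_f(p^{q-1})$ for all $\ell < z$.

\begin{thm}\label{thm3}
Let $\nu > 12(k-1)(q-1)$ be an integer. The primes $p$ such that
$\ell^\nu \nmid a_f(p^{q-1})$ for every $\ell \ne p$ have density
$\lim_{z \to \infty}\delta_{q,\nu}(z)$, and this density is positive.
If the $abc$ conjecture is true, the same holds for all $q$ as soon as
$\nu \ge 12k+14$.
\end{thm}

All these results depend on the zero-free half-plane recalled in Theorem
\ref{QRH}, which is at present available in preprint form. Sieving with the
Chebotarev theorem is an established method for the orders of the reductions
of an elliptic curve, under GRH or a hypothetical zero-free half-plane; see
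Miri and Murty \cite{MiM}, Cojocaru \cite{Co}, and David and Wu \cite{DW}.
We follow their plan and use the weights of Richert \cite{Ri}.

Three points are needed to carry it out here. First, complex conjugation
rules out every congruence obstruction, for all $f$ and $q$ at once.
Secondly, divisibility of $a_f(p^{q-1})$ depends only on the projective
Galois representation, and this gives level of distribution
$x^{1/24-\epsilon}$. Thirdly, the error term for the modulus $\ell^2$ can be
made as small as the one for $\ell$, so that repeated prime factors cause no
loss. For the last two points we use the passage to quotients and subgroups
developed by Serre \cite{Se} and by Murty, Murty and Saradha \cite{MMS}.

The article is arranged as follows. The results that we quote are collected
in \S2. In \S3 we compute the local densities, and in \S4 we prove the form of
the Chebotarev theorem that we need. In \S5 we deduce three lemmas on the
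distribution of $a_f(p^{q-1})$ and then prove the theorems.

\section{Preliminaries}

\subsection{The Galois representation attached to $f$}

Put $h = (q-1)/2$ and $U_p = a_f(p^{q-1})$. Let $\psi_q \in \Z[T]$ be the
monic polynomial of degree $h$ defined by
\begin{equation}\label{psi}
\psi_q(\xi + 2 + \xi^{-1}) ~=~ \xi^{-h}(1+\xi+\cdots+\xi^{q-1}).
\end{equation}
Taking $\xi = -1$ gives $\psi_q(0) = \pm 1$. For $p \nmid N$, let
$\alpha_p, \beta_p$ be the roots of $T^2 - a_f(p)T + p^{k-1}$. The Hecke
relations give $U_p = \sum_{j=0}^{q-1}\alpha_p^j\beta_p^{q-1-j}$. From
\eqref{psi} with $\xi = \alpha_p/\beta_p$, and from Deligne's theorem
$|\alpha_p| = |\beta_p| = p^{(k-1)/2}$, we get
\begin{equation}\label{Up}
U_p ~=~ p^{(k-1)h}\,\psi_q\Big(\frac{a_f(p)^2}{p^{k-1}}\Big)
\qquad\text{and}\qquad
|U_p| ~\le~ q\,p^{(k-1)h}.
\end{equation}
A rational root of $\psi_q$ must be $\pm1$, and $p^{k-1}$ is not a square.
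Hence $U_p \ne 0$.

Let $\Gal$ be the absolute Galois group of $\Q$. Deligne \cite{De} attached
to $f$ representations $\rho_\ell : \Gal \to \GL_2(\Z_\ell)$, unramified
outside $\ell N$, under which a Frobenius element $\sigma_p$ at
$p \nmid \ell N$ has trace $a_f(p)$ and determinant $p^{k-1}$. The image of
$\rho_\ell$ lies in
$$
\cG_\ell ~=~ \{A \in \GL_2(\Z_\ell) ~:~ \det A \in (\Z_\ell^\times)^{k-1}\}.
$$
As $f$ has rational coefficients and no complex multiplication, it has no
inner twists. The open image theorem of Ribet \cite{Rib}, in the adelic form
due to Loeffler \cite{Lo}, therefore gives the following.

\begin{thm}\label{image}
There is a squarefree integer $M$, depending only on $f$ and divisible by
every prime factor of $6N$, such that the image of $\prod_\ell \rho_\ell$ is
the direct product of the image of $\prod_{\ell \mid M}\rho_\ell$ and of
$\prod_{\ell \nmid M}\cG_\ell$.
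\end{thm}

We fix such an $M$. Let $\Gamma_d$ be the image of $\Gal$ in
$\PGL_2(\Z/d\Z) = \GL_2(\Z/d\Z)/(\Z/d\Z)^\times$. For
$A \in \GL_2(\Z_\ell)$, the matrix $(\det A)^{(k-2)/2}A$ belongs to
$\cG_\ell$. Hence Theorem \ref{image} implies that
\begin{equation}\label{indep}
\Gamma_{ed} ~=~ \Gamma_e \times \PGL_2(\Z/d\Z)
\qquad\text{whenever } (d, eM) = 1.
\end{equation}
The function $t(A) = (\tr A)^2/\det A$ is a well defined class function on
$\PGL_2(\Z/d\Z)$. We write $\sigma_p$ also for its image in $\Gamma_d$.
By \eqref{Up}, for $p \nmid dN$ we have
\begin{equation}\label{crit}
d \mid U_p \quad\Longleftrightarrow\quad
\psi_q(t(\sigma_p)) = 0 \text{ in } \Z/d\Z .
\end{equation}

\subsection{The zero-free half-plane}

A zero-free half-plane for Dirichlet $L$-functions and for Hecke
$L$-functions over $\Q(\sqrt{-3})$ was established in \cite{OQ}. Cureton and
Thorner \cite{CT} treated all number fields, with boundary $31/32$. We use the
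following version, which is the main theorem of Liu \cite{Li}, where
$B = 0.87488\ldots$.

\begin{thm}\label{QRH}
There is an absolute constant $B < 7/8$ such that, for every number field and
every finite order Hecke character $\chi$ of that field, $L(s,\chi)$ has no
zero with $\Re s > B$.
\end{thm}

By the classical explicit formula, it follows that
\begin{equation}\label{AP}
\sum_{\substack{\ell \le y \\ \ell \equiv a \ (\mathrm{mod}\ q)}} \log \ell
~=~ \frac{y}{q-1} + O(y^{7/8})
\qquad (y \ge q,~ q \nmid a),
\end{equation}
with an absolute implied constant. Any other boundary $B<1$ would serve in
this article, at the cost of changing the numerical constants.

\subsection{The linear sieve}

Let $\cA$ be a finite family of integers carrying non-negative weights. Let
$\cA_d$ be the subfamily of multiples of $d$, and let $|\cA_d|$ be its total
weight. Given a set $\cP$ of primes, let $\Pi(z)$ be the product of the primes
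of $\cP$ below $z$. Let $S(\cA, z)$ be the total weight of the members of $\cA$
coprime to $\Pi(z)$. For squarefree $d$ composed of primes of $\cP$, write
$$
|\cA_d| ~=~ g(d)Y + r_d,
$$
where $Y \ge 0$ and $g$ is multiplicative with $0 \le g(\ell) < 1$. Put
$V(z) = \prod_{\ell \mid \Pi(z)}(1-g(\ell))$, and suppose that
\begin{equation}\label{dim}
\frac{V(z_1)}{V(z_2)} ~\le~ \frac{\log z_2}{\log z_1}
\Big(1+\frac{K}{\log z_1}\Big)
\qquad (2 \le z_1 \le z_2).
\end{equation}
We need the linear sieve \cite[Theorem 1]{Iw} only at the sifting parameters
$3$ and $4$. Here $\gamma$ is Euler's constant.

\begin{thm}\label{sieve}
Under \eqref{dim}, we have
\begin{align*}
S(\cA, D^{1/3}) &~\le~ \Big(\frac{2e^\gamma}{3} + o(1)\Big)YV(D^{1/3})
~+ \sum_{d < D,~ d \mid \Pi(D^{1/3})}|r_d|, \\
S(\cA, D^{1/4}) &~\ge~ \Big(\frac{e^\gamma\log 3}{2} - o(1)\Big)YV(D^{1/4})
~- \sum_{d < D,~ d \mid \Pi(D^{1/4})}|r_d|.
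\end{align*}
The terms $o(1)$ tend to $0$ as $D \to \infty$, at a rate depending only on $K$.
\end{thm}

\section{Conjugacy classes and local densities}

The densities in the next lemma agree with those computed in \cite[\S5.1]{GN}.
We give a proof because we need the individual conjugacy classes.

\begin{lem}\label{classes}
Let $\ell \ge 5$ and $j \in \{1,2\}$. Set
$$
Z(\ell^j) ~=~ \{c \in \PGL_2(\Z/\ell^j\Z) ~:~ \psi_q(t(c)) = 0\}.
$$
\begin{enumerate}
\item If $\ell \not\equiv 0, \pm1 \pmod q$, then $Z(\ell^j)$ is empty.
\item If $\ell \equiv \pm 1 \pmod q$, then $Z(\ell^j)$ consists of $h$
conjugacy classes. The centralizer of each of its elements has order
$\ell^{j-1}(\ell \mp 1)$.
\item If $\ell = q$, then $|Z(\ell)| = \ell^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\ell \ne q$. The roots of $\psi_q$ in $\overline{\F}_\ell$ are
the $h$ distinct elements $\xi+2+\xi^{-1}$ with $\xi$ of order $q$. None of
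them is $0$ or $4$. Such a root lies in $\F_\ell$ exactly when
$\xi^\ell = \xi^{\pm1}$, that is, when $\ell \equiv \pm1 \pmod q$. This
proves (1).

In case (2), Hensel's lemma gives exactly $h$ roots in $R = \Z/\ell^j\Z$. Let
$t_0$ be one of them. An element $c$ with $t(c) = t_0$ has a unique
representative $A$ of trace $1$, and then $\det A = t_0^{-1}$. Since
$t_0 \not\equiv 4 \pmod \ell$, the matrix $A$ is not scalar modulo $\ell$.
So it has a cyclic vector and is conjugate to the companion matrix of
$T^2 - T + t_0^{-1}$. Thus $t_0$ gives exactly one class.

If a conjugate of $A$ equals $\lambda A$, then $\lambda = 1$ by comparing
traces. Hence the centralizer of $c$ is $R[A]^\times/R^\times$. The
eigenvalues of $A$ modulo $\ell$ are $\xi/(1+\xi)$ and $1/(1+\xi)$. They are
distinct, and they lie in $\F_\ell$ exactly when $\ell \equiv 1 \pmod q$. This
gives the stated order.

Finally, $\psi_q \equiv (T-4)^h \pmod q$. So $Z(q)$ consists of the identity
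and the $q^2-1$ non-trivial unipotent elements.
\end{proof}

\begin{lem}\label{coset}
Let $\ell \ge 5$, $\ell \ne q$ and $c \in Z(\ell^2)$. There is a subgroup $J$
of $\PGL_2(\Z/\ell^2\Z)$, normalized by $c$ and of order at least $\ell^2$,
such that every element of $cJ$ is conjugate to $c$.
\end{lem}

\begin{proof}
The kernel $W$ of reduction modulo $\ell$ is an abelian normal subgroup of
order $\ell^3$. The map $v \mapsto c^{-1}vcv^{-1}$ is an endomorphism of $W$
which commutes with conjugation by $c$. So its image $J$ is a subgroup
normalized by $c$, and $cJ = \{vcv^{-1} : v \in W\}$. Its kernel is an
$\ell$-subgroup of the centralizer of $c$. By Lemma \ref{classes}, this kernel
has order at most $\ell$.
\end{proof}

From now on, $g$ denotes the multiplicative function on squarefree integers
with $g(\ell) = 0$ for $\ell \mid M$ and, for $\ell \nmid M$,
\begin{equation}\label{g}
g(\ell) ~=~ \frac{|Z(\ell)|}{|\PGL_2(\F_\ell)|} ~=~
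\begin{cases}
h/(\ell \mp 1) & \text{if } \ell \equiv \pm 1 \pmod q,\\
q/(q^2-1) & \text{if } \ell = q,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Note that $g(\ell) \le 1/4$. The primes dividing $M$ are treated together.
We set
$$
\cU ~=~ \{c \in \Gamma_M ~:~ \psi_q(t(c)) \in (\Z/M\Z)^\times\}
\qquad\text{and}\qquad
\kappa ~=~ |\cU|/|\Gamma_M| .
$$

\begin{lem}\label{mertens}
For $q^{16} \le z_1 \le z_2$, we have
\begin{equation}\label{prod}
\prod_{z_1 \le \ell < z_2}(1-g(\ell))^{-1}
~=~ \frac{\log z_2}{\log z_1}\exp\Big(O_f\Big(\frac{1}{\log z_1}\Big)\Big).
\end{equation}
The same holds for $2 \le z_1 \le z_2$ if the implied constant may depend on
$q$. Further, $\fS_{f,q}$ exists and is positive, and as $z \to \infty$,
\begin{equation}\label{sing}
\delta_q(z) ~=~ \kappa\prod_{\ell<z}(1-g(\ell))
~\sim~ \frac{e^{-\gamma}\,\fS_{f,q}}{\log z}.
\end{equation}
\end{lem}

\begin{proof}
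For $y \ge q^{16}$, it follows from \eqref{AP} that
$$
h\sum_{\substack{\ell \le y \\ \ell \equiv \pm 1\ (\mathrm{mod}\ q)}}\log\ell
~=~ y + O(y^{15/16}).
$$
By partial summation, the sum of $h/\ell$ over the primes
$\ell \equiv \pm1 \pmod q$ in $[z_1,z_2)$ is
$\log(\log z_2/\log z_1) + O(1/\log z_1)$. If such a prime does not divide
$M$, then $-\log(1-g(\ell)) = h/\ell + O(q^2/\ell^2)$. These errors add up to
$O(q^2/z_1) = O(z_1^{-7/8})$, and the primes dividing $M$ contribute
$O_f(1/\log z_1)$. This proves \eqref{prod}. The second assertion follows
because only finitely many factors are added, each lying in $[1, 4/3]$.

The equality in \eqref{sing} holds for $z > M$ by \eqref{indep}, \eqref{crit}
and the Chebotarev density theorem. By \eqref{prod} and Cauchy's criterion,
$(\log z)\prod_{\ell<z}(1-g(\ell))$ tends to a positive limit. In view of
Mertens' theorem, it remains to show that $\kappa > 0$. The image of complex
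conjugation under $\rho_\ell$ is an involution of determinant $-1$, so it has
trace $0$. Its image $c$ in $\Gamma_M$ therefore satisfies
$\psi_q(t(c)) = \psi_q(0) = \pm1$. Hence $c \in \cU$.
\end{proof}

\section{An effective Chebotarev theorem}

By a \emph{test function} we mean a smooth function
$w : (0,\infty) \to [0,1]$ supported in $[1/4, 2]$. We write
$I(w) = \int_0^\infty w(u)\,du$. The following lemma combines the method of
Lagarias and Odlyzko \cite{LO} with the reduction to a subquotient used in
\cite{Se, MMS}. For other forms of the Chebotarev theorem with a zero-free
half-plane, see \cite{DW} and Frei, Sofos and Widmer \cite{FSW}.

\begin{lem}\label{cheb}
Let $L/\Q$ be a finite Galois extension with group $G$, and let $Q$ be $|G|$
times the product of the primes ramified in $L$. Let $C$ be the conjugacy
class of $c \in G$. Let $J$ be a subgroup of $G$ normalized by $c$ and such
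that $cJ \subseteq C$. For any test function $w$ and any $x \ge 2$,
$$
\sum_{\substack{p \text{ unramified} \\ \sigma_p \in C}} w(p/x)\log p
~=~ \frac{|C|}{|G|}\,I(w)\,x
~+~ O_w\Big(\frac{|C|}{|J|}\,x^{7/8}\log (2Q)\Big).
$$
\end{lem}

\begin{proof}
Put $H = \langle c \rangle J$, and let $\chi$ run over the characters of the
cyclic group $H/J$. The function $\sum_\chi \overline{\chi}(c)\chi$ on $H$ is
supported on $cJ$ and has mean $1$. Its induction to $G$ is therefore a class
function of mean $1$ supported on $C$. Hence the indicator function of $C$ is
$$
1_C ~=~ \frac{|C|}{|G|}\sum_\chi \overline{\chi}(c)\Ind_H^G\chi .
$$
Artin $L$-functions are invariant under induction. So for $\Re s > 1$,
$$
F(s) ~:=~ -\frac{|C|}{|G|}\sum_\chi\overline{\chi}(c)\frac{L'}{L}(s,\chi)
~=~ \sum_{p}\sum_{j \ge 1}\frac{b(p^j)\log p}{p^{js}},
$$
where $b(p^j) \in [0,1]$ is the mean of $1_C$ over the coset of $\sigma_p^j$
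modulo inertia. By class field theory, each $L(s,\chi)$ is a finite order
Hecke $L$-function of the field $E = L^H$. By Theorem \ref{QRH}, the only
singularity of $F$ in $\Re s > B$ is a simple pole at $s=1$, with residue
$|C|/|G|$.

Let $A(\chi)$ be the absolute discriminant of $E$ times the norm of the
conductor of $\chi$. Let $s = \sigma + iu$ with $7/8 \le \sigma \le 2$ and
$|s-1| \ge 1/8$, and put
$$
\mathcal{L}_\chi ~=~ \log A(\chi) + [E:\Q]\log(|u|+2).
$$
By \cite[Lemmas 5.4 and 5.6]{LO}, there are $O(\mathcal{L}_\chi)$ non-trivial
zeros $\varrho$ of $L(s,\chi)$ with $|\Im\varrho - u| \le 1$, and
$(L'/L)(s,\chi)$ differs from the sum of $1/(s-\varrho)$ over these zeros by
$O(\mathcal{L}_\chi)$. Each of them has $|s - \varrho| \ge 7/8-B$. Thus
$(L'/L)(s,\chi) \ll \mathcal{L}_\chi$, with an absolute constant.

By the conductor-discriminant formula, $\prod_\chi A(\chi)$ is the absolute
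discriminant of $L^J$, a field of degree $[G:J]$. The root discriminant of
$L^J$ is at most that of $L$, which is at most $Q$ by
\cite[Proposition 6]{Se}. It follows that
$$
F(s) ~\ll~ \frac{|C|}{|G|}\,[G:J]\log\big(Q(|u|+2)\big)
~=~ \frac{|C|}{|J|}\log\big(Q(|u|+2)\big).
$$
The Mellin transform of $w$ is entire and decays rapidly in vertical strips.
We apply Mellin inversion and move the line of integration from $\Re s = 2$ to
$\Re s = 7/8$. This gives the asserted estimate for
$\sum_{p,j} b(p^j)w(p^j/x)\log p$. The terms with $j \ge 2$ contribute
$O(\sqrt x)$, and the ramified primes with $j=1$ contribute $O(\log Q)$. Both
are absorbed by the error term, since $|C| \ge |J|$.
\end{proof}

Taking $J$ trivial and adding over classes, we see that Lemma \ref{cheb} holds
with $|J| = 1$ for any union $C$ of conjugacy classes.

\section{Prime and almost prime values at prime powers}

\subsection{Distribution of $a_f(p^{q-1})$ in residue classes}

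Fix a test function $w$, and let $x$ be large in terms of $f$. Let $\cA$ be the
family of those $U_p$ which are coprime to $M$, where $U_p$ carries the weight
$w(p/x)\log p$. Put $Y = \kappa I(w)x$, and define $r_d$ for squarefree $d$ by
$|\cA_d| = g(d)Y + r_d$. In this subsection, the implied constants depend on
$f$ and $w$ but not on $q$. Every prime of non-zero weight is at least $x/4$,
so it is unramified in all the fields that occur.

\begin{lem}\label{level}
For squarefree $d \le x^{1/24}$, we have
$$
r_d ~\ll~ g(d)\,d^3x^{7/8}\log x .
$$
\end{lem}

\begin{proof}
If $(d,M)>1$, then $|\cA_d| = g(d) = 0$. Otherwise, by \eqref{indep} and
\eqref{crit}, the integer $U_p$ belongs to $\cA_d$ exactly when $\sigma_p$ lies
in the subset $\cU \times \prod_{\ell \mid d}Z(\ell)$ of $\Gamma_{Md}$. This
subset is stable under conjugation. It has relative size $\kappa g(d)$ and at
most $|\Gamma_M|\,g(d)d^3$ elements. Now apply Lemma \ref{cheb} with $|J|=1$,
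noting that $Q \ll d^4$.
\end{proof}

Suppose that $\cP$ is a set of primes on which $g$ satisfies \eqref{dim}. The
sum of $g(d)$ over $d \mid \Pi(D)$ is at most $1/V(D) \ll_K \log D$. Hence
Lemma \ref{level} gives
\begin{equation}\label{rem}
\sum_{d<D,~ d \mid \Pi(D)}|r_d| ~\ll_K~ D^3x^{7/8}(\log x)^2
\qquad (2 \le D \le x^{1/24}).
\end{equation}

\begin{lem}\label{squares}
Let $\max(M,q) < z \le y \le x^{1/24}$. Then
$$
\sum_{z \le \ell \le y}~\sum_{p\,:\, \ell^2 \mid U_p} w(p/x)\log p
~\ll~ q\Big(\frac{x}{z} + y^3x^{7/8}\log x\Big).
$$
\end{lem}

\begin{proof}
For $\ell \ge z$, we have $\Gamma_{\ell^2} = \PGL_2(\Z/\ell^2\Z)$. By Lemma
\ref{classes}, the set $Z(\ell^2)$ is a union of at most $h$ classes. Each has
relative size $O(\ell^{-2})$ and $O(\ell^4)$ elements. Apply Lemma \ref{cheb}
to each class, with the subgroup $J$ of Lemma \ref{coset}. The inner sum is
then $O(qx/\ell^2 + q\ell^2x^{7/8}\log x)$, and we sum over $\ell$.
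\end{proof}

A sieve discards the prime values which are smaller than the sifting limit.
The next lemma will show that these are rare.

\begin{lem}\label{values}
Uniformly for $v \in \Z$, we have
$$
\#\{x/2 < p \le x ~:~ U_p = v\} ~\ll~ q\,x^{31/32}.
$$
\end{lem}

\begin{proof}
Choose a prime $\ell$ with $x^{1/32} < \ell \le 2x^{1/32}$. Then
$\ell \nmid M$. By Theorem \ref{image}, the image $G$ of $\rho_\ell$ modulo
$\ell$ is a union of fibres of the determinant. Let $C$ be the set of
$A \in G$ such that
$$
(\det A)^h\,\psi_q(t(A)) ~=~ v \quad\text{in } \F_\ell .
$$
For a fixed determinant, the left side is a monic polynomial of degree $q-1$
in $\tr A$. There are $\ell^3-\ell$ matrices with a given non-zero determinant,
and at most $\ell^2+\ell$ of them have a given trace. Hence
$|C|/|G| \le (q-1)/(\ell-1)$ and $|C| \le q\ell^3$. If $U_p = v$, then
$\sigma_p \in C$ by \eqref{Up}. Apply Lemma \ref{cheb} with a test function
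equal to $1$ on $[1/2,1]$. The number of primes in question is
$\ll qx/\ell + q\ell^3x^{7/8} \ll qx^{31/32}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Here implied constants may depend on $f$, $q$ and a small $\epsilon>0$. Let
$\cP$ be the set of all primes, so that \eqref{dim} holds by Lemma
\ref{mertens}. Put $D = x^{1/24-\epsilon}$ and $\fS = \fS_{f,q}$. By
\eqref{sing} and \eqref{rem}, we have
\begin{equation}\label{data}
YV(z) ~\sim~ \frac{e^{-\gamma}\,\fS\, I(w)\,x}{\log z} \quad (z \to \infty),
\qquad
\sum_{d<D,~ d \mid \Pi(D)}|r_d| ~\ll~ x^{1-\epsilon}.
\end{equation}

We begin with the upper bound. Choose $w$ equal to $1$ on $[1/2,1]$, with
$I(w) \le 1/2+\epsilon$. By Lemma \ref{values}, the number of $p \in (x/2,x]$
with $|U_p| < D^{1/3}$ is $O(x^{1/72+31/32}) = O(x^{0.99})$. If $|U_p|$ is a
prime which is at least $D^{1/3}$, then $U_p$ is counted in $S(\cA, D^{1/3})$
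with weight at least $\log(x/2)$. Theorem \ref{sieve} and \eqref{data} give
$$
S(\cA, D^{1/3}) ~\le~ (2+o(1))\frac{\fS\, I(w)\,x}{\log D}.
$$
Since $\epsilon$ is arbitrary, we obtain
$$
\#\{x/2 < p \le x ~:~ |U_p| \text{ is prime}\}
~\le~ (24\,\fS + o(1))\frac{x}{(\log x)^2}.
$$
Apply this with $x/2^j$ in place of $x$, for all $j \ge 0$ such that
$2^j \le (\log x)^3$. The remaining primes are at most $x/(\log x)^3$. Adding
up, we get the first assertion of the theorem.

For the second assertion, choose $w \ne 0$ supported in $[1/2,1]$. Put
$z = D^{1/4}$ and $y = D^{1-\epsilon}$. For an integer $u$, set
$$
\lambda(u) ~=~ 1 - \frac23\sum_{\substack{z \le \ell < y \\ \ell \mid u}}
\Big(1-\frac{\log\ell}{\log y}\Big).
$$
We may assume that $z > \max(M,q)$. Consider
\begin{align*}
\Sigma &~=~ \sum_{p\,:\,(U_p,\Pi(z))=1}\lambda(U_p)\,w(p/x)\log p \\
&~=~ S(\cA,z) - \frac23\sum_{z \le \ell<y}
\Big(1-\frac{\log \ell}{\log y}\Big)S(\cA_\ell, z).
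\end{align*}
By Theorem \ref{sieve} and \eqref{data}, we have
\begin{equation}\label{low}
S(\cA,z) ~\ge~ (2\log 3-o(1))\frac{\fS\, I(w)\,x}{\log D}.
\end{equation}

Now let $z \le \ell<y$. Then $D/\ell \ge D^{\epsilon}$ and
$(D/\ell)^{1/3} \le z$, so that
$S(\cA_\ell,z) \le S(\cA_\ell,(D/\ell)^{1/3})$. For $d \mid \Pi(z)$, we have
$|\cA_{\ell d}| = g(d)g(\ell)Y + r_{\ell d}$. Applying Theorem \ref{sieve} to
$\cA_\ell$ at level $D/\ell$, we get, uniformly in $\ell$,
$$
S(\cA_\ell,z) ~\le~ (2+o(1))\frac{g(\ell)\,\fS\, I(w)\,x}{\log(D/\ell)}
~+ \sum_{d<D/\ell,~ d \mid \Pi(z)}|r_{\ell d}|.
$$
Here $\ell$ is the largest prime factor of $\ell d$. So the moduli $\ell d$ are
distinct, and by \eqref{data} the remainders add up to $O(x^{1-\epsilon})$.
We also have
$$
1-\frac{\log\ell}{\log y} ~\le~ \frac{\log(D/\ell)}{\log D}
\qquad\text{and}\qquad
\sum_{z \le \ell<y}g(\ell) ~\le~ \log 4+o(1),
$$
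the latter by \eqref{prod}. Combining these estimates with \eqref{low}, we
find that
$$
\Sigma ~\ge~ \Big(2\log 3-\frac43\log 4-o(1)\Big)
\frac{\fS\, I(w)\,x}{\log D} ~\gg~ \frac{x}{\log x},
$$
because $3^3 > 4^2$ and $\fS>0$.

Since $\lambda \le 1$, Lemma \ref{squares} shows that the primes $p$ with
$\ell^2 \mid U_p$ for some $\ell \in [z,y)$ contribute at most
$O(x/z + x^{1-\epsilon})$ to $\Sigma$. Every other prime contributes at most
$\log x$. Hence there are $\gg x/(\log x)^2$ primes $p \le x$ such that
$\lambda(U_p)>0$, no prime below $z$ divides $U_p$, and no prime below $y$
divides it twice.

Take such a prime $p$, and sum $1-\log\ell/\log y$ over the prime factors
$\ell$ of $U_p$, with multiplicity. The terms with $\ell \ge y$ are not
positive. Therefore
$$
\Omega(U_p)-\frac{\log|U_p|}{\log y}
~\le \sum_{\substack{z \le \ell<y \\ \ell \mid U_p}}
\Big(1-\frac{\log\ell}{\log y}\Big) ~<~ \frac32 .
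$$
If $\epsilon$ is small in terms of $k$ and $q$, and $x$ is large, then
$z > x^{1/100}$ and \eqref{Up} gives
$$
\frac{\log|U_p|}{\log y}
~\le~ \frac{(k-1)h+o(1)}{(1-\epsilon)(1/24-\epsilon)}
~<~ 24(k-1)h+\frac12 .
$$
Thus $\Omega(U_p) \le 24(k-1)h+1 = 12(k-1)(q-1)+1$. Finally, $U_p$ is odd since
$z>2$. \qed

\subsection{Proof of Theorem \ref{thm0}}

There are $O(X^{1/4}\log X)$ integers $p^{q-1} \le X$ with $q \ge 5$. So the
upper bound follows from \eqref{shape} and the first part of Theorem
\ref{thm1}, with $f = \Delta$, $q=3$ and $x = \sqrt X$. The lower bound follows
from the second part, as $12\cdot 11\cdot 2+1 = 265$. By Lemma \ref{values} and
a dyadic decomposition, $\tau(p^2)$ takes any given value for only
$O(x^{31/32})$ primes $p \le x$. Hence infinitely many distinct values occur.
\qed

\subsection{Proof of Theorem \ref{thm2}}

By a dyadic decomposition, it suffices to count the primes $p \in (x/2,x]$ when
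$x$ is large in terms of $f$. If $q > x^{1/1200}$, then Chebyshev's estimate
for the number of primes is enough. So suppose that $q \le x^{1/1200}$.

Let $\cP$ be the set of primes $\ell \ge q^{16}$. By \eqref{prod}, condition
\eqref{dim} holds with $K$ depending only on $f$. Take $w$ equal to $1$ on
$[1/2,1]$, and put $D = x^{1/25}$ and $z = x^{1/75}$. Then $z \ge q^{16}$, so
\eqref{prod} gives $V(z) \ll \log q/\log x$. As $\kappa \le 1$, Theorem
\ref{sieve} and \eqref{rem} give
$$
S(\cA,z) ~\ll~ \frac{x\log q}{\log x} + x^{199/200}(\log x)^2 .
$$
So $|U_p|$ is a prime which is at least $z$ for $O(x\log q/(\log x)^2)$ primes
$p \in (x/2,x]$. By Lemma \ref{values}, the number of $p \in (x/2,x]$ with
$|U_p|<z$ is $O(qzx^{31/32}) = O(x^{0.99})$. All the constants here depend
only on $f$. \qed

\subsection{Proof of Corollary \ref{cor}}

Put $m_0 = (\log x)\sup_{t \ge \sqrt x}\eta(t)$, so that $m_0 = o(\log x)$.
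By \eqref{shape} and Theorem \ref{thm2}, the number of exceptional primes
$p \le x$ is
$$
\ll~ \sqrt x + \frac{x}{(\log x)^2}\sum_{q \le m_0+1}\log q
~\ll~ \sqrt x + \frac{x(m_0+1)}{(\log x)^2}
~=~ o\Big(\frac{x}{\log x}\Big).
$$
This proves the corollary. \qed

\subsection{Proof of Theorem \ref{thm3}}

Fix $z_0 > \max(M,q)$. The function $\delta_{q,\nu}(z)$ is non-increasing. By
\eqref{indep} and Lemma \ref{classes}, for $z \ge z_0$ we have
$$
\delta_{q,\nu}(z) ~\ge~ \delta_q(z_0)\prod_{\ell \ge z_0}
\Big(1-\frac{h}{\ell(\ell-1)}\Big).
$$
The right side is positive by Lemma \ref{mertens}. So $\delta_{q,\nu}(z)$ has
a positive limit.

We claim that there is a constant $\theta<1/24$ such that, for all large $p$,
\begin{equation}\label{claim}
\ell \ne p \quad\text{and}\quad \ell^\nu \mid U_p
\qquad\Longrightarrow\qquad \ell \le p^\theta .
\end{equation}
If $\nu > 12(k-1)(q-1) = 24(k-1)h$, this follows from \eqref{Up}, because
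$U_p \ne 0$.

Now assume the $abc$ conjecture, and let $\nu \ge 12k+14$. If $a_f(p)=0$, then
$|U_p|$ is a power of $p$ and there is nothing to prove. Otherwise, write
$a_f(p)^2/p^{k-1} = u/v$ in lowest terms, with $0<u \le 4v$. Put
$n = v^h\psi_q(u/v)$. Then $U_p/n$ is a power of $p$, and $0<|n| \ll v^h$.

Let $\rad$ denote the product of the distinct prime factors. By a theorem of
Elkies and Langevin (see \cite[Theorem 5]{Gr}), the $abc$ conjecture implies
that
$$
\rad \Phi(u,v) ~\gg_{\Phi,\epsilon}~ \max(|u|,|v|)^{\deg \Phi-2-\epsilon}
$$
for an integral binary form $\Phi$ without repeated linear factors and for
coprime $u,v$ with $\Phi(u,v) \ne 0$. We apply this to
$\Phi(u,v) = uv^{h+1}\psi_q(u/v) = uvn$, which has degree $h+2$. Since
$\rad(uv) \le |a_f(p)|\,p$ and $v \le p^{k-1}$, we get
$$
\ell^{\nu-1} ~\le~ \frac{|n|}{\rad n} ~\ll~ v^\epsilon\rad(uv)
~\ll~ p^{(k+1)/2+k\epsilon}.
$$
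As $\nu-1>12(k+1)$, this proves \eqref{claim} when $\epsilon$ is small.

Fix $z \ge z_0$. By \eqref{claim} and Lemma \ref{squares} with $y = x^\theta$,
the number of $p \in (x/2,x]$ such that $\ell^\nu \mid U_p$ for some
$\ell \ge z$ with $\ell \ne p$ is
$$
\ll_{f,q}~ \frac{x}{z\log x} + x^{7/8+3\theta}.
$$
Here $7/8+3\theta<1$, so these primes have upper density $O_{f,q}(1/z)$. Hence
the lower and upper densities of the set in Theorem \ref{thm3} both lie between
$\delta_{q,\nu}(z) - O_{f,q}(1/z)$ and $\delta_{q,\nu}(z)$. We conclude by
letting $z \to \infty$. \qed

\end{document}
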